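\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pow}{\mathcal P}
\newcommand{\Lang}{\mathcal L(\Lambda)}
\newcommand{\muL}{\mu\mathcal L(\Lambda)}
\newcommand{\Fm}{\mathcal F}
\newcommand{\BA}{\mathfrak A}
\newcommand{\Def}{\mathsf B}
\newcommand{\hs}{\heartsuit}
\newcommand{\Mon}{\mathcal M}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\nx}{\mathord{\bigcirc}}
\newcommand{\acc}{\mathord{\triangleright}}
\newcommand{\lift}[1]{\mathrel{L_\Lambda #1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\title{Exact Criteria for Interpolation in\\ Coalgebraic Modal and Fixpoint Logics}
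\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Craig interpolation asks that every valid implication factor through a formula in the shared variables, and uniform interpolation asks that this formula be independent of the consequent. We characterize both properties for coalgebraic modal logics and coalgebraic $\mu$-calculi, over any set functor and any set of modalities. A coalgebraic modal logic has (uniform) interpolation if and only if its one-step logic does. For finitely many modalities, both properties are equivalent to a weak pullback condition, which proves a conjecture of Seifan, Schr\"oder and Pattinson. A coalgebraic $\mu$-calculus has (uniform) interpolation if and only if its one-step logic has a Lyndon form of the same property, and this requirement is strictly stronger. As applications, the alternating-time $\mu$-calculus and the probabilistic $\mu$-calculus with linear inequalities have uniform interpolation, whereas probabilistic modal logic with threshold operators lacks even Craig interpolation. We also show that having a quasi-functorial lax extension is strictly stronger than preserving surjective weak pullbacks, even for functors with a separating monotone modality.
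\end{abstract}

\section{Introduction}

A logic has \emph{(Craig) interpolation} if every valid implication $\phi\to\psi$ splits into valid implications $\phi\to\rho$ and $\rho\to\psi$, where $\rho$ contains only variables common to $\phi$ and $\psi$. It has \emph{uniform interpolation} if $\rho$ can be chosen from $\phi$ and the common variables alone, so that a variable can be forgotten without loss of other information. The modal logic $K$~\cite{Ghilardi,Visser} and the modal $\mu$-calculus~\cite{DH} have the uniform property.

Coalgebraic logic treats these systems together with logics of neighbourhoods, games and probabilities. A logic $\Lang$ is specified by a set functor $F$ and a set $\Lambda$ of modalities, and one tries to derive its properties from those of the \emph{one-step logic}, in which modalities are not nested. For finite $\Lambda$, Seifan, Schr\"oder and Pattinson~\cite[Theorem~5.7]{SSP} proved that each of the following statements implies the next:
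\begin{enumerate}
\item $\Lambda$ is separating and $F$ preserves finite surjective weak pullbacks;
\item $\Lang$ has \emph{one-step interpolation}, a property that quantifies over pairs of Boolean algebras of sets;
\item $\Lang$ has uniform interpolation;
\item $\Lang$ has interpolation;
\item the one-step logic has interpolation.
\end{enumerate}
They also obtained $2\Rightarrow1$ for monotone separating $\Lambda$, and conjectured $5\Rightarrow2$. We prove the conjecture, remove the finiteness assumption, and then solve the corresponding problem for the $\mu$-calculus $\muL$.

\emph{Without fixpoints} (Theorem~\ref{thm:modal}), statements 2, 4 and 5 are equivalent for arbitrary $\Lambda$. They hold precisely when the functor $\widehat F$ of complete one-step theories preserves finite surjective weak pullbacks. Likewise, $\Lang$ has uniform interpolation iff the one-step logic does. Finiteness is needed only for $4\Rightarrow3$, which can fail without it. For finite separating $\Lambda$, monotone or not, all five statements are equivalent.

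\emph{With fixpoints} (Theorem~\ref{thm:mu}), $\Lambda$ has to be monotone for the logic to be defined, and we assume nothing else. Then $\muL$ has (uniform) interpolation iff the one-step logic has (uniform) \emph{positive interpolation}, a form of Lyndon interpolation. So ordinary interpolation for the fixpoint logic forces control over polarities at the one-step level. For finite $\Lambda$, the criterion says that every one-step simulation along a full relation is witnessed by a coupling. It can fail although $F$ preserves all pullbacks and $\Lambda$ is finite and separating.

The criteria yield uniform interpolation for the alternating-time $\mu$-calculus and for the probabilistic $\mu$-calculus with linear inequalities, and they refute interpolation for probabilistic modal logic with threshold operators. We are not aware of earlier proofs of these facts. Calculations for some examples are deferred to the appendix.

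\subsubsection*{Related Work}
The closest work is~\cite{SSP}, from which we take the notion of one-step interpolation and the idea of relating it to surjective pullbacks. Induction on the rank is used there and already by Ghilardi~\cite{Ghilardi}. Preservation of surjective weak pullbacks is studied for its own sake by Gumm~\cite{Gumm} and by Goncharov et al.~\cite{GHNSW}.

For fixpoint logics, two general sufficient conditions are known. Marti, Seifan and Venema~\cite{MSV}, extending~\cite{Marti}, prove uniform interpolation for Moss-style languages based on a quasi-functorial lax extension. Enqvist and Venema~\cite{EV} prove it, along with a Lyndon theorem, for signatures that have a disjunctive basis; this covers the graded $\mu$-calculus. Our sufficiency proof shares their general plan, due to D'Agostino and Hollenberg~\cite{DH}, of projecting an automaton after a subset construction in the style of~\cite{JW}. As in~\cite{MSV}, unsatisfiable states are discarded first. The difference is that one-step interpolants take the place of a normal form, which also allows us to treat Craig interpolation when uniform interpolants do not exist. Neither paper shows its condition to be necessary. Proposition~\ref{prop:lax} shows that quasi-functoriality is not, and answers the question in~\cite{SSP} about its relation to surjective weak pullbacks.

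Lyndon interpolation for particular non-normal logics without fixpoints is studied by Akbar Tabatabai, Iemhoff and Jalali~\cite{AIJ}, and its connection with the positive definability of monotone formulas by Dvorkin~\cite{Dvorkin}.

\section{Preliminaries}

\subsection{Coalgebraic Modal Logic}

We fix a functor $F\colon\mathsf{Set}\to\mathsf{Set}$ with $F1\neq\emptyset$ (otherwise all models are empty) and a set $\Lambda$ of \emph{modalities}, of any cardinality. An $n$-ary modality $\hs$ is a predicate lifting, that is, a family of maps $\hs\colon(\Pow X)^n\to\Pow(FX)$ with $\hs(h^{-1}[\vec A])=(Fh)^{-1}[\hs\vec A]$ for all $h\colon X\to Y$. Operations on sets are applied to tuples componentwise. The set $\Lambda$ is \emph{separating} if each $t\in FX$ is determined by the sets $\hs\vec A$ that contain it.

Formulas of $\Lang$ are built from a countably infinite set of variables by Boolean connectives and modalities. We write $\Fm(V_0)$ for the set of formulas with variables in $V_0$, and $\Fm_n(V_0)$ for those of modal depth at most $n$. A \emph{model} consists of a map $\xi\colon X\to FX$ and a valuation of the variables in $\Pow X$. The formula $\hs\vec\phi$ holds at $x$ if $\xi(x)\in\hs\vec A$, where $\vec A$ lists the extensions of $\vec\phi$. Truth is invariant under passing to submodels, and models are closed under disjoint unions. The \emph{$V_0$-colour} of $x$ is the set of variables in $V_0$ that hold at $x$.

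A \emph{one-step formula} is a Boolean combination of formulas $\hs\vec\pi$ with $\vec\pi$ propositional. It is evaluated in a \emph{one-step model} $(X,\tau,t)$, where $\tau$ is a valuation in $\Pow X$ and $t\in FX$; we write $t\models_\tau\alpha$. This defines the \emph{one-step logic}. Naturality gives
\begin{equation}\label{eq:nat}
 t\models_{h^{-1}\tau}\alpha\iff Fh(t)\models_\tau\alpha\qquad(h\colon X\to Y,\ t\in FX).
\end{equation}
In particular, a satisfiable one-step formula with variables in a finite set $U$ has a model on the set $2^U$ of assignments. We also use one-step formulas over an algebra of subsets of $X$, where each set denotes itself.

\begin{defn}
An \emph{interpolant} of a valid implication $\phi\to\psi$ is a formula $\rho$ in the shared variables such that $\phi\to\rho$ and $\rho\to\psi$ are valid. A \emph{uniform $V_0$-interpolant} of $\phi$ is a consequence $\rho$ of $\phi$, with variables in $V_0$, that implies every consequence of $\phi$ sharing only variables in $V_0$ with $\phi$. A logic has \emph{(uniform) interpolation} if it always contains such formulas.
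\end{defn}

\subsection{Fixpoints and Automata}

We call $\Lambda$ \emph{monotone} if its members preserve inclusion in each argument. We then assume that $\Lambda$ is closed under duals $\vec A\mapsto\neg\hs\neg\vec A$, which does not change the logics considered. A formula is \emph{positive in} a variable if all occurrences of that variable lie under an even number of negations, and \emph{positive} if it is positive in all variables. The \emph{$\mu$-calculus} $\muL$ extends $\Lang$ by least and greatest fixpoints $\mu z.\phi$ and $\nu z.\phi$ of formulas positive in $z$~\cite{CKP}. Interpolation refers to free variables.

An \emph{automaton} $\mathbb A=(Q,\delta,\Omega,q_0)$ over a finite set $V_1$ of variables has a finite state set $Q$, an initial state $q_0$, priorities $\Omega\colon Q\to\mathbb N$, and a positive one-step formula $\delta(q,c)$ over $Q$ for each $q\in Q$ and $c\subseteq V_1$. Its acceptance game on a model $(X,\xi,\tau)$ is played as follows. At a position $(q,x)$, where $x$ has $V_1$-colour $c$, player $\exists$ chooses $m\colon Q\to\Pow X$ with $\xi(x)\models_m\delta(q,c)$. Then $\forall$ chooses a position $(q',y)$ with $y\in m(q')$. A player who cannot move loses, and $\exists$ wins an infinite play if the largest priority seen infinitely often is even. \emph{Winning} always means winning for $\exists$, and $\mathbb A$ \emph{accepts} $x$ if $(q_0,x)$ is winning. Clearly
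\begin{equation}\label{eq:unfold}
 (q,x)\text{ is winning}\iff\xi(x)\models_m\delta(q,c),\quad\text{where }m(q')=\{y\mid(q',y)\text{ is winning}\}.
\end{equation}

\begin{fact}[\cite{FLV,EV}]\label{fact:aut}
For every formula of $\muL$ with free variables in $V_1$ there is an automaton over $V_1$ that accepts exactly the states satisfying the formula, and conversely.
\end{fact}

We use two further standard facts~\cite{GTW}. In a parity game, $\exists$ has a single positional strategy that wins from all winning positions. Every $\omega$-regular language is recognized by a deterministic parity automaton.

\section{Surjective Weak Pullbacks and Couplings}

A pullback $(P,\pi_1,\pi_2)$ of maps $f\colon X\to Z$ and $g\colon Y\to Z$ is \emph{surjective} if $f$ and $g$ are, and \emph{finite} if the sets are. We say that $F$ \emph{preserves (finite) surjective weak pullbacks} if for all such pullbacks and all $t\in FX$, $s\in FY$ with $Ff(t)=Fg(s)$, there is $w\in FP$ with $F\pi_1(w)=t$ and $F\pi_2(w)=s$.

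\begin{defn}
For finite $X$, let $\Def X\subseteq\Pow(FX)$ be the Boolean algebra of sets defined by one-step formulas over $\Pow X$. A map $h\colon X\to Y$ induces $h^*=(Fh)^{-1}\colon\Def Y\to\Def X$. Let $\widehat FX$ be the set of ultrafilters of $\Def X$, and put $\widehat Fh(\Phi)=\{\rho\mid h^*\rho\in\Phi\}$.
\end{defn}

If $\Lambda$ is finite, then so is $\Def X$, and $\widehat FX$ is the quotient of $FX$ by the relation $\equiv$ of satisfying the same one-step formulas. It then agrees with the functor of maximally satisfiable sets in~\cite{SSP}. If $\Lambda$ is also separating, then $\widehat F\cong F$ on finite sets.

\begin{expl}\label{ex:nbhd}
The neighbourhood functor, which sends $X$ to $\Pow\Pow X$ and acts on maps by double preimage, preserves surjective weak pullbacks. Indeed, taking preimages embeds $\Pow X$, $\Pow Y$ and $\Pow Z$ into $\Pow P$ in such a way that $\Pow X\cap\Pow Y=\Pow Z$. If $t\subseteq\Pow X$ and $s\subseteq\Pow Y$ agree on $\Pow Z$, then $w=t\cup s$ has the required projections. The opposite assertion in~\cite[Example~3.3(1)]{SSP} is therefore mistaken. It is the reason given there for restricting $2\Rightarrow1$ to monotone modalities.
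\end{expl}

For fixpoints we need a stronger condition, which is phrased using the simulations of Gor\'in and Schr\"oder~\cite{GS}. A relation $R\subseteq X\times Y$ is \emph{full} if both projections $\pi_1,\pi_2$ are surjective.

\begin{defn}
Let $\Lambda$ be monotone. For $R\subseteq X\times Y$, $t\in FX$ and $s\in FY$, write $t\lift Rs$ if $t\in\hs\vec A$ implies $s\in\hs R[\vec A]$ for all $\hs\in\Lambda$ and all $\vec A$. A \emph{coupling} of $t$ and $s$ over $R$ is an element $w\in FR$ with $F\pi_1(w)\equiv t$ and $F\pi_2(w)\equiv s$. We say that $\Lambda$ \emph{has couplings} if a coupling exists whenever $R$ is a full relation between non-empty finite sets and $t\lift Rs$.
\end{defn}

Conversely, the existence of a coupling always implies $t\lift Rs$, since $\pi_1^{-1}[A]\subseteq\pi_2^{-1}[R[A]]$.

\begin{lem}\label{lem:sim}
Let $t\lift Rs$.
\begin{enumerate}
\item If $\alpha$ is positive and $t\models_m\alpha$, then $s\models_{R[m]}\alpha$, where $R[m](q)=R[m(q)]$.
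\item If $h,h'$ are maps and $Z$ is a relation such that $xRy$ implies $h(x)\,Z\,h'(y)$, then $Fh(t)\lift ZFh'(s)$.
\end{enumerate}
\end{lem}
\begin{proof}
Both claims follow from monotonicity. For the first, write $\alpha$ without negation and note that $R[-]$ preserves unions and that $R[A\cap B]\subseteq R[A]\cap R[B]$. For the second, use naturality and $R[h^{-1}[A]]\subseteq h'^{-1}[Z[A]]$.
\end{proof}

\begin{expl}\label{ex:couplings}
In the first three items, $\Lambda=\{\Box,\Diamond\}$.
\begin{enumerate}
\item The powerset functor and the non-empty powerset functor have couplings: take $w=R\cap(t\times s)$.
\item Let $\Mon X$ be the set of upward closed families of subsets of $X$, with $t\in\Box A$ iff $A\in t$. Then $t\lift Rs$ means that $R[A]\in s$ for all $A\in t$ and $R^{-1}[B]\in t$ for all $B\in s$. For full $R$, the construction in~\cite[Proposition~3.4]{SSP} gives a coupling, namely the upward closure
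\[ w=\Up\bigl(\{\pi_1^{-1}[A]\mid A\in t\}\cup\{\pi_2^{-1}[B]\mid B\in s\}\bigr). \]
Indeed, $\pi_1^{-1}[A']\subseteq\pi_1^{-1}[A]$ implies $A'\subseteq A$, and $\pi_2^{-1}[B]\subseteq\pi_1^{-1}[A]$ implies $R^{-1}[B]\subseteq A$. Hence $\Mon\pi_1(w)=t$, and symmetrically for $s$.
\item Let $\Mon_3X\subseteq\Mon X$ consist of the families that contain no pairwise disjoint $A_1,A_2,A_3$ (repetitions are allowed, so $\emptyset$ is excluded). This subfunctor also has couplings, given by the same $w$. Suppose that three generators of $w$ were pairwise disjoint. By symmetry, two of them come from sets $A_1,A_2\in t$, which are disjoint as $R$ is full. The third comes from some $A_3\in t$ or some $B\in s$. Then $A_3$, respectively $R^{-1}[B]$, is a member of $t$ disjoint from $A_1$ and $A_2$, which is impossible.
\item Let $FX=X\times X$ and $\Lambda=\{\nx,\Box,\Diamond\}$, where $\nx A=A\times X$, $\Box A=A\times A$, and $\Diamond$ is dual to $\Box$. This $\Lambda$ is separating, and $F$ preserves all pullbacks. But $\Lambda$ does not have couplings. If $R$ is the order $\le$ on $\{0,1\}$, then $(0,1)\lift R(1,0)$, whereas a coupling would require $1\le0$ in the second component.
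\end{enumerate}
\end{expl}

\section{One-Step Interpolation}

\begin{defn}[\cite{SSP}]
Boolean subalgebras $\BA_1,\BA_2\subseteq\Pow W$ are \emph{interpolable} if for all $A\in\BA_1$ and $B\in\BA_2$ with $A\subseteq B$, some $C\in\BA_1\cap\BA_2$ satisfies $A\subseteq C\subseteq B$. The logic $\Lang$ has \emph{one-step interpolation} if for all interpolable $\BA_1,\BA_2$ and all one-step formulas $\phi$ over $\BA_1$ and $\psi$ over $\BA_2$ with $\phi\subseteq\psi$ in $FW$, some one-step formula $\rho$ over $\BA_1\cap\BA_2$ satisfies $\phi\subseteq\rho\subseteq\psi$.
\end{defn}

The conjecture of~\cite{SSP} rests on the observation that a finite surjective pullback is a retract of a pullback of projections between sets of assignments.

\begin{lem}\label{lem:retract}
Suppose that the one-step logic has interpolation. Then:
\begin{itemize}
\item[$(*)$] For every finite surjective pullback $(P,\pi_1,\pi_2)$ of $f\colon X\to Z$ and $g\colon Y\to Z$, and all $\phi\in\Def X$, $\psi\in\Def Y$ with $\pi_1^*\phi\subseteq\pi_2^*\psi$, there is $\rho\in\Def Z$ with $\phi\subseteq f^*\rho$ and $g^*\rho\subseteq\psi$.
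\end{itemize}
If the one-step logic has uniform interpolation, then $\rho$ can be chosen to depend only on $f$ and $\phi$.
\end{lem}
\begin{proof}
The case $Z=\emptyset$ is trivial. Otherwise, choose disjoint finite sets $U_0,U_1,U_2$ of variables, a surjection $z\colon2^{U_0}\to Z$, and maps
\[ x\colon2^{U_0}\times2^{U_1}\to X,\qquad y\colon2^{U_0}\times2^{U_2}\to Y \]
such that, for each $c$, the image of $x(c,-)$ is $f^{-1}(z(c))$ and the image of $y(c,-)$ is $g^{-1}(z(c))$. This is possible because all fibres are non-empty. The sets $x^*\phi$ and $y^*\psi$ are defined by one-step formulas $\alpha$ over $U_0\cup U_1$ and $\beta$ over $U_0\cup U_2$. Since $(c,c_1,c_2)\mapsto(x(c,c_1),y(c,c_2))$ takes values in $P$, the implication $\alpha\to\beta$ is valid. Let $\gamma\in\Def(2^{U_0})$ be an interpolant, choose a section $j$ of $z$, and put $\rho=j^*\gamma$.

The map $x$ has a section $x'$ whose first component is $j\circ f$. Pulling back the valid implication $\alpha\to\gamma$ along $x'$ gives $\phi\subseteq f^*\rho$. In the same way, $g^*\rho\subseteq\psi$. In the uniform case, $U_0,U_1,z,x,j$ and $\gamma$ can all be chosen before $g$ and $\psi$ are given.
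\end{proof}

If $\Lambda$ is infinite, the algebras that arise from formulas of bounded depth may be infinite as well. The next lemma reduces them to finite ones.

\begin{lem}\label{lem:algebras}
\begin{enumerate}
\item Condition $(*)$ implies one-step interpolation.
\item Suppose that the one-step logic has uniform interpolation. Let $\BA_0\subseteq\BA_1\subseteq\Pow W$ be subalgebras such that each $A\in\BA_1$ has a least superset $\overline A$ in $\BA_0$, and let $\phi$ be a one-step formula over $\BA_1$. Then a single $\rho$ over $\BA_0$ serves as an interpolant for all $\psi\supseteq\phi$, over all $\BA_2$ that are interpolable with $\BA_1$ and satisfy $\BA_1\cap\BA_2=\BA_0$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $W\neq\emptyset$. Given $\phi\subseteq\psi$, put $\BA_0=\BA_1\cap\BA_2$. Choose finite partitions $\mathcal X\subseteq\BA_1$ and $\mathcal Y\subseteq\BA_2$ of $W$ such that the arguments of the modalities in $\phi$ and $\psi$, respectively, are unions of blocks. Call $C\in\BA_0$ \emph{good} if $A\cap B\cap C\neq\emptyset$ whenever $A\in\mathcal X$ and $B\in\mathcal Y$ both meet $C$.

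There is a finite partition $Z$ of $W$ into good sets. To see this, suppose that $A$ and $B$ witness that $C$ is not good. By interpolability, some $D\in\BA_0$ contains $A\cap C$ and misses $B\cap C$. Then $C\cap D$ misses $B$ and $C\setminus D$ misses $A$, so each of the two pieces meets fewer blocks than $C$ does. Repeated splitting, starting from $W$, therefore terminates.

Let $X$ be the set of pairs $(A,C)\in\mathcal X\times Z$ with $A\cap C\neq\emptyset$, and define $Y$ likewise from $\mathcal Y$. Let $P$ be the pullback of the projections $X\to Z\leftarrow Y$, which are surjective. Goodness says that the natural map $h\colon W\to P$ is surjective, and hence so is $Fh$. The formulas $\phi$ and $\psi$ are the preimages of elements $\phi'\in\Def X$ and $\psi'\in\Def Y$, and it follows that $\pi_1^*\phi'\subseteq\pi_2^*\psi'$. Apply $(*)$ and pull the result back along $W\to Z$. This proves the first claim.

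For the second claim, let $Z$ instead consist of the atoms of the algebra generated by the sets $\overline A$ with $A\in\mathcal X$. These atoms are good for every $\mathcal Y$. Indeed, if $A$ meets $C\in Z$, then $C\subseteq\overline A$. If moreover $A$ misses $B\cap C\in\BA_2$, then so does $\overline A$ by interpolability, whence $B\cap C=\emptyset$. Thus $X\to Z$ and $\phi'$ do not depend on $\psi$ or $\BA_2$, and the uniform part of Lemma~\ref{lem:retract} applies.
\end{proof}

\begin{propn}\label{prop:onestep}
The following are equivalent: the one-step logic has interpolation; $\Lang$ has one-step interpolation; $\widehat F$ preserves finite surjective weak pullbacks.
\end{propn}
\begin{proof}
The first property implies $(*)$, and $(*)$ implies the second, by the two lemmas. The second implies the first: in $\Pow(2^{V_1\cup V_2})$, the subalgebras generated by $V_1$ and by $V_2$ are interpolable, and their intersection is generated by $V_1\cap V_2$. It remains to compare $(*)$ with the third property.

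Assume $(*)$, and let $\widehat Ff(\Phi)=\widehat Fg(\Psi)$. If $\pi_1^*\phi\cap\pi_2^*\psi$ were empty for some $\phi\in\Phi$ and $\psi\in\Psi$, then $(*)$, applied to $\phi$ and $\neg\psi$, would give an element of $\widehat Ff(\Phi)$ outside $\widehat Fg(\Psi)$. So the sets $\pi_1^*\phi\cap\pi_2^*\psi$ lie in a common ultrafilter, and this ultrafilter projects to $\Phi$ and $\Psi$.

Conversely, assume preservation, and let $\pi_1^*\phi\subseteq\pi_2^*\psi$. The sets $\{\widehat Ff(\Phi)\mid\phi\in\Phi\}$ and $\{\widehat Fg(\Psi)\mid\psi\notin\Psi\}$ are then disjoint. They are closed in the Stone space $\widehat FZ$, being continuous images of compact sets. A clopen set separating them yields $\rho$.
\end{proof}

For the rest of this section, $\Lambda$ is monotone.

\begin{defn}
The one-step logic has \emph{positive interpolation} if every valid implication $\alpha\to\beta$ in which $\alpha$ and $\beta$ are both positive in all shared variables has a positive interpolant. It has \emph{uniform positive interpolation} if the following holds for each $\alpha$ and each finite set $V_0$ of variables in which $\alpha$ is positive. There is a positive consequence of $\alpha$ over $V_0$ that implies every consequence of $\alpha$ which is positive in $V_0$ and shares only variables in $V_0$ with $\alpha$.
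\end{defn}

\begin{lem}\label{lem:witness}
Let $\Lambda_0\subseteq\Lambda$ be finite and closed under duals. Let $\alpha$ and $\beta$ be one-step formulas that are positive in $\vec a=a_1,\dots,a_n$ and share no other variables. Suppose that no positive $\Lambda_0$-formula over $\vec a$ follows from $\alpha$ and implies $\beta$. Then there are finite one-step models $(X,\tau,t)$ of $\alpha$ and $(Y,\sigma,s)$ of $\neg\beta$ such that
\[ R=\{(x,y)\mid\text{every $a_i$ true at $x$ is true at $y$}\} \]
is full and $t\mathrel{L_{\Lambda_0}R}s$.
\end{lem}
\begin{proof}
Up to equivalence there are finitely many positive $\Lambda_0$-formulas over $\vec a$. The conjunction $\gamma$ of those implied by $\alpha$ does not imply $\beta$, so $\gamma\land\neg\beta$ has a model $(Y,\sigma,s)$. Let $\eta$ be the disjunction of those that fail in this model. Then $\alpha$ does not imply $\eta$, since otherwise $\gamma$ would. So $\alpha\land\neg\eta$ has a model $(X,\tau,t)$, and every positive $\Lambda_0$-formula over $\vec a$ that holds at $t$ holds at $s$.

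By~\eqref{eq:nat}, we can take for $X$ and $Y$ the sets of all assignments to $\vec a$ and the variables of $\alpha$, respectively $\beta$. Then $R$ is full. For $A\subseteq X$, the positive formula $\bigvee_{x\in A}\bigwedge\{a_i\mid x\in\tau(a_i)\}$ holds throughout $A$ and defines $R[A]$ in $Y$. Hence $t\mathrel{L_{\Lambda_0}R}s$.
\end{proof}

A \emph{selector} for a non-empty finite set $I$ is a family $(u_i)_{i\in I}$ of satisfiable propositional formulas in fresh variables, exactly one of which is true under each assignment.

\begin{propn}\label{prop:couplings}
For finite monotone $\Lambda$, the one-step logic has positive interpolation iff $\Lambda$ has couplings.
\end{propn}
\begin{proof}
Suppose that $\Lambda$ has couplings and that a valid implication $\alpha\to\beta$ violates positive interpolation. Apply Lemma~\ref{lem:witness} with $\Lambda_0=\Lambda$, and let $w\in FR$ be a coupling of $t$ and $s$. Interpret the variables of $\alpha$ on $R$ through $\pi_1$, and the remaining variables of $\beta$ through $\pi_2$. Then $w$ satisfies $\alpha$, and hence $\beta$. Reinterpreting the $a_i$ through $\pi_2$ enlarges them, so $\beta$ stays true. Thus $s$ satisfies $\beta$, a contradiction.

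Conversely, assume positive interpolation, and let $t\lift Rs$ with $R\subseteq X\times Y$ full. Take variables $a_x$ for $x\in X$, and selectors $(u_x)_{x\in X}$ and $(v_y)_{y\in Y}$. Put
\[ \pi_x=u_x\land a_x,\qquad \pi'_y=v_y\land\bigwedge_{(x,y)\notin R}\neg a_x. \]
Let $\alpha$ be the conjunction of the formulas $\hs\vec A$ that hold at $t$, with each $A$ replaced by $\bigvee_{x\in A}\pi_x$. Define $\beta$ in the same way from $s$ and the $\pi'_y$.

Suppose that $\alpha\to\neg\beta$ were valid, with positive interpolant $\gamma$. Then $t$ satisfies $\alpha$, and so $\gamma$, when $u_x$ and $a_x$ denote $\{x\}$. By Lemma~\ref{lem:sim}, $s$ satisfies $\gamma$ when $a_x$ denotes $R[\{x\}]$. But if also $v_y$ denotes $\{y\}$, then $s$ satisfies $\beta$, a contradiction.

So $\alpha\land\beta$ has a model $(W,\tau,w)$. Choose $h\colon W\to R$ so that points satisfying $\pi_x$ are sent to pairs with first component $x$, and points satisfying $\pi'_y$ to pairs with second component $y$. This is possible because $R$ is full and $\pi_x\land\pi'_y$ is satisfiable only if $xRy$. By monotonicity, the first projection of $Fh(w)$ lies in every set $\hs\vec A$ that contains $t$. As $\Lambda$ is closed under duals, it is equivalent to $t$. The same holds for the second projection and $s$.
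\end{proof}

\section{Uniform Interpolation}

We first pass from the full logic to the one-step logic. For Craig interpolation in $\Lang$, this step is~\cite[Lemma~5.3]{SSP}.

\begin{lem}\label{lem:down}
If $\Lang$ has (uniform) interpolation, or if $\Lambda$ is monotone and $\muL$ has (uniform) interpolation, then so does the one-step logic.
\end{lem}
\begin{proof}
Fix $u\in F1$. We turn a one-step model $(X,\tau,t)$ into a model on $X+\{r\}$. No variable holds at $r$, and $\xi(r)$ is the image of $t$. For $x\in X$, $\xi(x)$ is the image of $u$ under the map from $1$ that picks out $x$. Each $x\in X$ is a submodel by itself. So every formula $\chi$ is equivalent on $X$ to a propositional formula $\chi^\circ$ in the variables of $\chi$, which does not depend on the one-step model.

Every formula $\theta$ is equivalent to a Boolean combination of variables and formulas $\hs\vec\chi$, with no new variables. For $\muL$, this follows from Fact~\ref{fact:aut} and~\eqref{eq:unfold}. In this combination, replace the variables by $\bot$ and each $\hs\vec\chi$ by $\hs\vec\chi^{\,\circ}$. The resulting one-step formula $\theta^\flat$ holds in $(X,\tau,t)$ iff $\theta$ holds at $r$. Hence $(-)^\flat$ preserves valid implications and fixes one-step formulas up to equivalence. It therefore maps (uniform) interpolants to (uniform) interpolants.
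\end{proof}

\begin{propn}\label{prop:up}
If the one-step logic has (uniform) interpolation, then so does $\Lang$.
\end{propn}
\begin{proof}
Let $V_1,V_2$ be finite, $V_0=V_1\cap V_2$, $\phi\in\Fm_n(V_1)$ and $\psi\in\Fm(V_2)$, with $\phi\to\psi$ valid. We show by induction on $n$ that there is an interpolant in $\Fm_n(V_0)$, which in the uniform case does not depend on $\psi$ or $V_2$. For $n=0$, take the disjunction of all formulas obtained from $\phi$ by substituting $\top$ or $\bot$ for the variables outside $V_0$.

For $n>0$, fix a model on a set $W$ in which every satisfiable formula holds somewhere. Let $\BA_0,\BA_1,\BA_2$ consist of the extensions in $W$ of the formulas in $\Fm_{n-1}(V_0)$, $\Fm_{n-1}(V_1)$ and $\Fm(V_2)$, respectively. By induction, every inclusion $A\subseteq B$ with $A\in\BA_1$ and $B\in\BA_2$ factors through an element of $\BA_0$. So $\BA_1,\BA_2$ are interpolable, and taking $A=B$ shows that $\BA_1\cap\BA_2=\BA_0$. In the uniform case, each element of $\BA_1$ has a least superset in $\BA_0$.

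For $c\subseteq V_1$, let $\phi_c$ be the one-step formula over $\BA_1$ obtained from $\phi$ by evaluating the variables outside modalities according to $c$, and replacing the arguments of the outermost modalities by their extensions. Define $\psi_d$ over $\BA_2$ likewise, for $d\subseteq V_2$. If $c$ and $d$ agree on $V_0$, then $\phi_c\subseteq\psi_d$ in $FW$. Indeed, for any $t\in FW$ we can add a new state with colour $c\cup d$ and successor structure $t$, and $\phi\to\psi$ holds there.

Lemmas~\ref{lem:retract} and~\ref{lem:algebras} give $\rho_{c,d}$ over $\BA_0$ with $\phi_c\subseteq\rho_{c,d}\subseteq\psi_d$. We read $\rho_{c,d}$ as a formula in $\Fm_n(V_0)$. Let $\chi_c$ be the conjunction of the literals over $V_0$ that are true under $c$, and put
\[ \rho=\bigvee_{c\subseteq V_1}\Bigl(\chi_c\land\bigwedge_{d\cap V_0=c\cap V_0}\rho_{c,d}\Bigr). \]
Then $\phi\to\rho$ and $\rho\to\psi$ hold throughout $W$, and so they are valid. In the uniform case, $\rho_{c,d}$ depends only on $\phi_c$, $\BA_0$ and $\BA_1$.
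\end{proof}

\begin{thm}\label{thm:modal}
For every $F$ and $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\widehat F$ preserves finite surjective weak pullbacks;
\item $\Lang$ has one-step interpolation;
\item $\Lang$ has interpolation;
\item the one-step logic has interpolation.
\end{enumerate}
Moreover, $\Lang$ has uniform interpolation iff the one-step logic does. If $\Lambda$ is finite, then all six properties are equivalent. If $\Lambda$ is finite and separating, then $\widehat F$ can be replaced by $F$.
\end{thm}
\begin{proof}
Combine Proposition~\ref{prop:onestep}, Lemma~\ref{lem:down} and Proposition~\ref{prop:up}. For finite $\Lambda$, a one-step formula has only finitely many inequivalent consequences over a finite set $V_0$. Given interpolation, their conjunction is a uniform interpolant.
\end{proof}

\begin{expl}\label{ex:modal}
\begin{enumerate}
\item For infinite $\Lambda$, interpolation does not imply uniform interpolation. Let $FX$ be the disjoint union of $\mathbb N\times X$ and the set of non-empty subsets of $X$. Interpret $\Box$ and $\Diamond$ as usual, giving $(n,x)$ the single successor $x$, and add nullary modalities $c_n$ that hold exactly at the elements $(n,x)$.

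For finite $X$, an ultrafilter of $\Def X$ is the theory of some $(n,x)$ if it contains $c_n$, and the theory of a non-empty subset if it contains no $c_n$. So $\widehat F\cong F$ on finite sets. As $F$ preserves weak pullbacks, interpolation holds. However, $\Diamond p\land\Diamond\neg p$ is satisfiable and implies every $\neg c_n$, and no satisfiable one-step formula without variables implies them all.

\item Let $F$ be the functor of finitely supported probability distributions, and let $\Lambda$ consist of the threshold modalities $\mathrm P(-)\ge r$ for rational $r$. Then $\Lang$ does not have interpolation. Write $M(u)$ for the majority of $p,q,u$. In every one-step model, $\mathrm P(M(u))+\mathrm P(M(\neg u))=\mathrm P(p)+\mathrm P(q)$. Hence
\[ \mathrm P(M(u))\ge\tfrac12\ \land\ \mathrm P(M(\neg u))\ge\tfrac12\quad\to\quad\mathrm P(M(v))\ge\tfrac12\ \lor\ \mathrm P(M(\neg v))\ge\tfrac12 \]
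is valid. Taking $u$ and $v$ to be independent fair coins shows that a one-step interpolant would define exactly the condition $\mathrm P(p)+\mathrm P(q)\ge1$.

In the simplex of distributions on $2^{\{p,q\}}$, the boundary of this condition is the hyperplane $\mathrm P(p\land q)=\mathrm P(\neg p\land\neg q)$. It is not of the form $\mathrm P(A)=r$, since its coefficient vector takes three distinct values. But a one-step formula over $p,q$ is locally constant outside finitely many hyperplanes of that form.
\end{enumerate}
\end{expl}

\section{Interpolation with Fixpoints}

Throughout this section, $\Lambda$ is monotone. The sufficiency proof repeats the amalgamation in Proposition~\ref{prop:couplings} at every step of an automaton.

\begin{propn}\label{prop:suff}
If the one-step logic has (uniform) positive interpolation, then $\muL$ has (uniform) interpolation.
\end{propn}
\begin{proof}
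Let $\phi$ and $\psi$ be given by automata $\mathbb A=(Q,\delta,\Omega,q_0)$ over $V_1$ and $\mathbb A'=(Q',\delta',\Omega',q'_0)$ over $V_2$, and put $V_0=V_1\cap V_2$. We build an automaton $\mathbb D$ over $V_0$ such that
\begin{enumerate}
\item[(a)] $\mathbb D$ accepts every state satisfying $\phi$;
\item[(b)] if $\mathbb D$ accepts a state satisfying $\psi$, then $\phi\land\psi$ is satisfiable.
\end{enumerate}
In the uniform case, $\mathbb D$ will depend only on $\mathbb A$ and $V_0$. The claim follows by Fact~\ref{fact:aut}, on replacing $\psi$ with $\neg\psi$.

\emph{Construction.} Put $\Rel=\Pow(Q\times Q)$ and $\Rel'=\Pow(Q'\times Q')$. A \emph{trace} of a sequence $R_1R_2\dots$ in $\Rel$ is a sequence $q_0q_1\dots$ that starts at the initial state and satisfies $(q_{i-1},q_i)\in R_i$. The sequences all of whose infinite traces satisfy the parity condition of $\mathbb A$ form an $\omega$-regular language. Take a deterministic parity automaton for it, with state set $D$, initial state $d_0$ and transitions $d\mapsto d\cdot R$. After a product with the subset construction, we have sets $S(d)\subseteq Q$ with $S(d_0)=\{q_0\}$ and $S(d\cdot R)=R[S(d)]$. Call $S\subseteq Q$ \emph{consistent} if some model has a state $x$ such that $(q,x)$ is winning for all $q\in S$.

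Take variables $a_R$ for $R\in\Rel$, and selectors $(u_R)_{R\in\Rel}$ and $(v_{R'})_{R'\in\Rel'}$. For $d\in D$ and $c\subseteq V_1$, put
\[ \alpha_{d,c}=\bigwedge_{q\in S(d)}\delta(q,c)\Bigl[\,\bar q\mapsto\bigvee\{u_R\land a_R\mid(q,\bar q)\in R,\ S(d\cdot R)\text{ consistent}\}\Bigr]. \]
For $S'\subseteq Q'$, $c'\subseteq V_2$ and a partial map $Z$ from $\Rel'$ to $\Pow\Rel$, put
\[ \beta_{S',c',Z}=\bigwedge_{q\in S'}\delta'(q,c')\Bigl[\,\bar q\mapsto\bigvee\Bigl\{v_{R'}\land\bigwedge_{R\notin Z(R')}\neg a_R\Bigm|(q,\bar q)\in R',\ R'\in\operatorname{dom}Z\Bigr\}\Bigr]. \]
There are finitely many formulas $\beta$ of this kind. Both $\alpha_{d,c}$ and $\neg\beta$ are positive in the $a_R$, and they share no other variables. So there is a positive formula $\gamma_{d,c}$ over the $a_R$, implied by $\alpha_{d,c}$, such that for each of these $\beta$,
\begin{equation}\label{eq:gamma}
 \gamma_{d,c}\land\beta\text{ is satisfiable}\quad\Longrightarrow\quad\alpha_{d,c}\land\beta\text{ is satisfiable}.
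\end{equation}
Namely, take the conjunction of positive interpolants for those implications $\alpha_{d,c}\to\neg\beta$ that are valid. In the uniform case, take the uniform positive interpolant of $\alpha_{d,c}$ instead. The automaton $\mathbb D$ has the states, initial state and priorities of the word automaton, and its transition formula at $d\in D$ and $c_0\subseteq V_0$ is
\[ \bigvee_{c\cap V_0=c_0}\gamma_{d,c}[a_R\mapsto d\cdot R]. \]

\emph{Proof of (a).} Fix a model and a positional winning strategy $(m_{q,x})$ for $\mathbb A$. In the game for $\mathbb D$, player $\exists$ keeps to positions $(d,x)$ such that $(q,x)$ is winning for all $q\in S(d)$. At such a position, put
\[ R_y=\{(q,\bar q)\mid q\in S(d),\ y\in m_{q,x}(\bar q)\} \]
for each state $y$. Then $(\bar q,y)$ is winning for all $\bar q\in S(d\cdot R_y)$, so this set is consistent. Let both $u_R$ and $a_R$ denote $\{y\mid R_y=R\}$, and let $c$ be the $V_1$-colour of $x$. The formula substituted for $\bar q$ in $\delta(q,c)$ then denotes $m_{q,x}(\bar q)$. So $\xi(x)$ satisfies $\alpha_{d,c}$, and hence $\gamma_{d,c}$.

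By positivity, $\exists$ may play $\bar d\mapsto\{y\mid d\cdot R_y=\bar d\}$. The next position has the form $(d\cdot R_y,y)$, and the invariant is preserved. An infinite play produces a sequence of relations $R_y$, all of whose traces come from plays that follow $(m_{q,x})$. The word automaton accepts this sequence, so $\exists$ wins.

\emph{Proof of (b).} Let $\mathbb D$ and $\mathbb A'$ accept a state $x_0$ of a model $M=(X,\xi,\tau)$, with positional winning strategies $(n_{d,x})$ and $(m'_{q,x})$. Let $W$ be the set of winning positions $(d,x)$ for $\mathbb D$, and let $J$ be a model containing a witness for each consistent subset of $Q$. We define a model on $W+M+J$ that has $M$ and $J$ as submodels.

Fix $(d,x)\in W$. Let $c'$ be the $V_2$-colour of $x$. Choose $c\subseteq V_1$, agreeing with $c'$ on $V_0$, such that $\xi(x)$ satisfies $\gamma_{d,c}$ when $a_R$ denotes $n_{d,x}(d\cdot R)$. Give $(d,x)$ the colour $c\cup c'$. Let $S'$ be the set of $q\in Q'$ for which $(q,x)$ is winning, and for $y\in X$ put
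\[ R'_y=\{(q,\bar q)\mid q\in S',\ y\in m'_{q,x}(\bar q)\}. \]
Define $Z$ on the relations of the form $R'_y$ by
\[ Z(R')=\{R\mid\text{some }y\in n_{d,x}(d\cdot R)\text{ has }R'_y=R'\}. \]
If $v_{R'}$ denotes $\{y\mid R'_y=R'\}$, then the formula substituted for $\bar q$ in $\delta'(q,c')$ denotes $m'_{q,x}(\bar q)$. So $\xi(x)$ satisfies $\gamma_{d,c}\land\beta_{S',c',Z}$. By~\eqref{eq:gamma}, $\alpha_{d,c}\land\beta_{S',c',Z}$ has a one-step model $(Y,\sigma,t)$.

For $w\in Y$, let $R(w)$ and $R'(w)$ be the relations picked by the two selectors at $w$. Call $w$ \emph{left-active} if $a_{R(w)}$ holds at $w$ and $S(d\cdot R(w))$ is consistent. Call $w$ \emph{right-active} if $R'(w)\in\operatorname{dom}Z$ and every $R$ such that $a_R$ holds at $w$ belongs to $Z(R'(w))$. Define $h\colon Y\to W+M+J$ as follows.
\begin{itemize}
\item If $w$ is active on both sides, then $R(w)\in Z(R'(w))$. Choose $y\in n_{d,x}(d\cdot R(w))$ with $R'_y=R'(w)$, and put $h(w)=(d\cdot R(w),y)\in W$.
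\item If $w$ is only right-active, let $h(w)$ be a state $y$ of $M$ with $R'_y=R'(w)$.
\item If $w$ is only left-active, let $h(w)$ be a witness in $J$ for $S(d\cdot R(w))$.
\item Otherwise, put $h(w)=x_0$.
\end{itemize}
The successor structure of $(d,x)$ is $Fh(t)$. We claim that both $\mathbb A$ and $\mathbb A'$ accept $(d_0,x_0)$.

For $\mathbb A$, at a position $(q,(d,x))$ with $q\in S(d)$, player $\exists$ plays
\[ \bar q\mapsto\{h(w)\mid w\text{ left-active},\ (q,\bar q)\in R(w)\}. \]
This is legal by~\eqref{eq:nat} and positivity, since $t$ satisfies $\alpha_{d,c}$. Any answer $(\bar q,h(w))$ has $\bar q\in S(d\cdot R(w))$. If $h(w)\in J$, this position is winning. Otherwise $h(w)=(d\cdot R(w),y)$, and play continues in the same way. An infinite play inside $W$ thus yields a play for $\mathbb D$ that follows $(n_{d,x})$. So the word automaton accepts the sequence of relations $R(w)$ encountered. The states of $\mathbb A$ in the play form a trace of this sequence, and $\exists$ wins.

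For $\mathbb A'$, at a position $(q,(d,x))$ with $(q,x)$ winning in $M$, she plays
\[ \bar q\mapsto\{h(w)\mid w\text{ right-active},\ (q,\bar q)\in R'(w)\}, \]
which is legal since $t$ satisfies $\beta_{S',c',Z}$. In any answer $(\bar q,h(w))$, the state $h(w)$ is either $y$ or a pair $(\bar d,y)$, with $y\in m'_{q,x}(\bar q)$. If the play enters $M$, she continues with $(m'_{q,x})$. In every case the play projects to a play in $M$ that follows $(m'_{q,x})$, so she wins.
\end{proof}

For the converse, we place the two sides of a one-step implication inside greatest fixpoints. If there is no positive one-step interpolant, then an interpolant of the fixpoint formulas cannot distinguish an endless iteration from a long finite one.

\begin{propn}\label{prop:nec}
If $\muL$ has interpolation, then the one-step logic has positive interpolation.
\end{propn}
\begin{proof}
Let $\alpha\to\beta$ be a valid one-step implication, with $\alpha$ and $\beta$ positive in their shared variables $a_1,\dots,a_n$. We call the other variables \emph{private}. We may assume $n\ge1$, as a dummy variable can afterwards be replaced by $\top$. For finite $X$, call $x\in X$ \emph{essential} for $t\in FX$ if there is a set $\hs\vec A$ that does not contain $t$ but does so once $x$ is added to one of the arguments.

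Suppose first that no element has two essential points. Changing a valuation at inessential points does not affect the truth of one-step formulas. So a finite one-step model of $\alpha$ remains one when the private variables are made constant, with their values at the essential point if there is one. The disjunction of all formulas obtained from $\alpha$ by substituting $\top$ or $\bot$ for the private variables is then a positive interpolant.

From now on, let $E$ be finite and let $e\in FE$ have essential points $\varepsilon_1\neq\varepsilon_2$.

\emph{The formulas.} Take fresh variables $p$, $z$ and $\ell_w$ for $w\in E$. For $k=1,2$, choose $\hs\vec A$ and an argument position witnessing that $\varepsilon_k$ is essential. Define $\nx_k\chi$ from $\hs\vec A$ by replacing each set $A$ with $\bigvee_{w\in A}\ell_w$ and adding the disjunct $\ell_{\varepsilon_k}\land\chi$ in the chosen position. If each $\ell_w$ denotes $\{w\}$, then $e$ satisfies $\nx_k\chi$ iff $\chi$ holds at $\varepsilon_k$. Put $\acc_i\chi=\nx_2^{\,i-1}\nx_1\chi$ and
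\[ \phi=\nu z.\ p\land\bigl(\nx_1z\lor\nx_2\,\alpha[a_i\mapsto\acc_iz]\bigr),\qquad
   \psi=\nu z.\ p\land\bigl(\nx_1z\lor\nx_2\,\beta[a_i\mapsto\acc_iz]\bigr). \]
The implication $\phi\to\psi$ is valid by monotonicity. Let $\mathbb A$ be an automaton over $\{p\}\cup\{\ell_w\mid w\in E\}$ for an interpolant, with state set $Q$ and initial state $q_0$. Let $\Lambda_0$ consist of the modalities of $\mathbb A$ and their duals.

Suppose that $\alpha\to\beta$ has no positive interpolant. Take $(X,\tau,t)$, $(Y,\sigma,s)$ and $R$ from Lemma~\ref{lem:witness}. We will find a state that refutes $\psi$ and is accepted by $\mathbb A$, which is a contradiction.

\emph{The model.} States are pairs $(w,v)$ of an element $w\in E$ and a \emph{node} $v$. At $(w,v)$, the variable $\ell_w$ is true and the other $\ell$-variables are false. The remaining variables and the successor structure depend only on $v$. There are three kinds of nodes.
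\begin{itemize}
\item A \emph{pair node} $\langle v_1,v_2\rangle$ has successor structure $Fh(e)$, where $h(\varepsilon_1)=(\varepsilon_1,v_1)$ and $h(w)=(w,v_2)$ for $w\neq\varepsilon_1$.
\item A \emph{$t$-node} with children $(v_x)_{x\in X}$ has successor structure $Fh(t)$, where $h(x)=(\varepsilon_1,v_x)$.
\item An \emph{$s$-node} is defined in the same way from $s$ and $Y$.
\end{itemize}
The $\ell_w$ occur in $\phi$ and $\psi$ only under modalities, so we may speak of the truth of these formulas at a node. For a set $U$ of nodes, $\nx_kU$ holds at $\langle v_1,v_2\rangle$ iff $v_k\in U$.

For nodes $v,v'$ and $x\in X$, let $x[v,v']$ be a list of $n$ new pair nodes
\[ \langle v_1,\langle v_2,\dots\langle v_n,v'\rangle\dots\rangle\rangle,\qquad
 v_i=\begin{cases}v&\text{if $a_i$ holds at $x$,}\\ v'&\text{otherwise.}\end{cases} \]
We identify the list with its first node, at which we make the private variables of $\alpha$ true or false as at $x$. Then $\acc_iU$ holds at $x[v,v']$ iff $v_i\in U$. Let $t[v,v']$ be the $t$-node with children $x[v,v']$. Define $y[v,v']$ for $y\in Y$ and $s[v,v']$ likewise, using $\beta$.

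Put $T=\Pow(Q\times E)$ and $N=|T|!$. The model consists of the following nodes and the auxiliary nodes that they mention:
\begin{align*}
 b_j&=\langle b_{j+1},\,s[b_0,b_{j+1}]\rangle\quad(0\le j<2N), & b_{2N}&=\langle b_{2N},b_{2N}\rangle,\\
 g_j&=\langle g_{j+1},\,s[b_0,b_{j+1}]\rangle\quad(0\le j<N-1), & g_{N-1}&=\langle b_N,\,t[g_0,b_N]\rangle.
\end{align*}
The variable $p$ holds everywhere except at $b_{2N}$. Private variables not specified so far are false.

\emph{$\psi$ fails at $b_0$.} It fails at $b_{2N}$. Suppose that it fails at $b_{j+1}$. Then $\acc_i\psi$ can hold at $y[b_0,b_{j+1}]$ only if $a_i$ holds at $y$. Since $s$ refutes $\beta$ and $\beta$ is positive in the $a_i$, the formula $\beta[a_i\mapsto\acc_i\psi]$ fails at $s[b_0,b_{j+1}]$. Hence $\psi$ fails at $b_j$.

\emph{$\phi$ holds at $g_0$.} Let $z$ denote $\{g_0,\dots,g_{N-1}\}$. For $j<N-1$, the formula $\nx_1z$ holds at $g_j$. Moreover, $\acc_iz$ holds at $x[g_0,b_N]$ whenever $a_i$ holds at $x$, so $\nx_2\,\alpha[a_i\mapsto\acc_iz]$ holds at $g_{N-1}$. The value of $z$ is therefore a post-fixed point. In particular, $\mathbb A$ accepts $(\varepsilon_1,g_0)$.

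\emph{$\mathbb A$ accepts $(\varepsilon_1,b_0)$.} The \emph{type} of a node $v$ is
\[ \tp(v)=\{(q,w)\mid(q,(w,v))\text{ is winning}\}\in T. \]
By~\eqref{eq:nat} and~\eqref{eq:unfold}, it is a function of the kind of $v$, the value of $p$ at $v$, and the types of the children of $v$. So there is a map $G\colon T\to T$, depending on $\tp(b_0)$ but not on $j$, with $\tp(b_j)=G(\tp(b_{j+1}))$ for all $j<2N$. The choice of $N$ ensures $G^{2N}=G^N$, and hence
\[ \tp(b_0)=G^{2N}(\tp(b_{2N}))=G^N(\tp(b_{2N}))=\tp(b_N). \]

Call two nodes \emph{alike} if they have the same type. Call the following ordered pairs of nodes \emph{matched}:
\begin{itemize}
\item $g_j$ and $b_j$, for $j<N$;
\item $t[g_0,b_N]$ and $s[b_0,b_N]$;
\item the $i$-th pair nodes of the lists $x[g_0,b_N]$ and $y[b_0,b_N]$, for $xRy$ and $1\le i\le n$.
\end{itemize}
Let $Z$ relate $(w,v)$ to $(w,v')$ if $v$ and $v'$ are matched or alike.

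Corresponding children of matched pair nodes are matched or alike. For $g_j$ and $b_j$, this is immediate from the definitions. For the lists, $xRy$ implies that the $i$-th entries form one of the pairs $(g_0,b_0)$, $(b_N,b_0)$, $(b_N,b_N)$, and we have just seen that $b_N$ and $b_0$ are alike. Also, the children of $t[g_0,b_N]$ and $s[b_0,b_N]$ indexed by $x$ and $y$ are matched whenever $xRy$. Now apply Lemma~\ref{lem:sim}(2), to $e$ and the identity relation for pair nodes and to $t\mathrel{L_{\Lambda_0}R}s$ otherwise. It shows that the successor structures of matched nodes are related by $L_{\Lambda_0}Z$.

Matched nodes agree on $p$. By Lemma~\ref{lem:sim}(1), if $v$ and $v'$ are matched and $m$ is a legal move at $(q,(w,v))$, then $Z[m]$ is a legal move at $(q,(w,v'))$. Starting from $(q_0,(\varepsilon_1,b_0))$, player $\exists$ can thus copy her winning strategy from $(q_0,(\varepsilon_1,g_0))$. Each answer by $\forall$ is mirrored by a $Z$-related answer in the copied play. If the two current nodes are ever alike, then her actual position is winning. Otherwise they remain matched, the two plays pass through the same states of $\mathbb A$, and she wins as well.
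\end{proof}

\begin{thm}\label{thm:mu}
Let $F$ be any set functor and $\Lambda$ any set of monotone modalities.
\begin{enumerate}
\item $\muL$ has interpolation iff the one-step logic has positive interpolation.
\item $\muL$ has uniform interpolation iff the one-step logic has uniform positive interpolation.
\item If $\Lambda$ is finite, then these four properties are equivalent, and they hold iff $\Lambda$ has couplings.
\end{enumerate}
\end{thm}
\begin{proof}
Propositions~\ref{prop:suff} and~\ref{prop:nec} give the first claim and the `if' part of the second. Suppose that $\muL$ has uniform interpolation, and let $\alpha$ be a one-step formula that is positive in $\vec a$. By Lemma~\ref{lem:down}, $\alpha$ has a uniform $\vec a$-interpolant $\rho$ in the one-step logic. It suffices to find a positive $\gamma$ over $\vec a$ with $\alpha\to\gamma$ and $\gamma\to\rho$ valid.

Let $\tilde\rho(\vec a,\vec r)$ arise from $\rho$ by replacing the negative occurrences of each $a_i$ with a fresh variable $r_i$. Monotonicity and substitution give the valid implications
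\[ \alpha\ \to\ \alpha[\vec a\mapsto\vec a\lor\vec r]\ \to\ \tilde\rho(\vec a\lor\vec r,\vec a\lor\vec r)\ \to\ \tilde\rho(\vec a\lor\vec r,\vec r). \]
The last formula is positive in $\vec a$. By Proposition~\ref{prop:nec}, there is a positive interpolant $\gamma$ between the first formula and the last. Substituting $\vec a$ for $\vec r$ shows that $\gamma$ implies $\rho$.

For finite $\Lambda$, positive interpolation implies its uniform version: take the conjunction of the finitely many positive consequences over $V_0$. Proposition~\ref{prop:couplings} completes the proof.
\end{proof}

By Lemma~\ref{lem:down} and Theorem~\ref{thm:modal}, (uniform) interpolation passes from $\muL$ to $\Lang$. The second example below shows that the converse fails.

\begin{expl}\label{ex:mu}
\begin{enumerate}
\item Example~\ref{ex:couplings} recovers uniform interpolation for the standard and the monotone $\mu$-calculus~\cite{DH,MSV}, and establishes it for the $\mu$-calculus of $\Mon_3$.
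\item For $FX=X\times X$ and $\Lambda=\{\nx,\Box,\Diamond\}$ as in Example~\ref{ex:couplings}, $\Lang$ has uniform interpolation, but $\muL$ does not have interpolation. Adding the modality $A\mapsto X\times A$ produces couplings, and so restores uniform interpolation. This modality is already definable in $\Lang$, by $\Box A\lor(\nx\neg A\land\Diamond A)$, but not positively.
\item The alternating-time $\mu$-calculus, that is, coalition logic with fixpoints over a fixed finite set of agents, has uniform interpolation.
\item For finitely supported distributions, let $\Lambda$ consist of the modalities $\sum_ic_i\,\mathrm P(A_i)\ge r$ and $\sum_ic_i\,\mathrm P(A_i)>r$, with rational $c_i\ge0$ and $r$. Then $\muL$ has uniform interpolation. So does $\Lang$, which is the probabilistic modal logic of linear inequalities (cf.~\cite{KP}). With threshold modalities alone, both logics lack interpolation, by Example~\ref{ex:modal}.
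\end{enumerate}
\end{expl}

We finally compare our criteria with the one in~\cite{Marti,MSV}. Write $R;S$ for relational composition and $R^\circ$ for converse. A \emph{diagonal-preserving lax extension} $L$ sends relations $R\subseteq X\times Y$ to relations $LR\subseteq FX\times FY$. It is monotone, commutes with converse, agrees with $F$ on maps, and satisfies $LR;LS\subseteq L(R;S)$. It is \emph{quasi-functorial} if
\[ LR;LS=L(R;S)\cap(\operatorname{dom}LR\times\operatorname{rng}LS). \]

\begin{propn}\label{prop:lax}
Every functor with a quasi-functorial diagonal-preserving lax extension preserves surjective weak pullbacks. The converse fails for $\Mon_3$, although $\Box$ is monotone and separating for $\Mon_3$ and its $\mu$-calculus has uniform interpolation.
\end{propn}

\section{Conclusions}

Craig and uniform interpolation in coalgebraic logic are determined by the one-step logic, both with and without fixpoints. For finite separating signatures, interpolation without fixpoints depends only on the functor. With fixpoints it also depends on the modalities, which must be rich enough for simulations to be witnessed by couplings.

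We have not studied the size of interpolants, or the question in~\cite{SSP} about bisimulation quantifiers. The semantic criteria quantify over all finite sets, and we do not know whether they can be decided from a finite axiomatization of the logic.

\appendix
\section{Omitted Proofs}

\paragraph*{Details for Example~\ref{ex:mu}(3).}
Let $N$ be the set of agents. For $C\subseteq N$, the formula $[C]\pi$ says that $C$ has a joint move forcing $\pi$, and $\langle C\rangle$ is the dual of $[C]$. We use one-step completeness of the rules for coalition logic~\cite{SP,CKP}, in the following form. A finite set of formulas $[C]\pi$ and $\langle C\rangle\pi$, with $\pi$ propositional, is unsatisfiable iff, after adding the valid formula $\langle N\rangle\top$, it contains a \emph{conflict}
\[ [C_1]\pi_1,\dots,[C_k]\pi_k,\quad\langle D\rangle\pi,\quad\langle N\rangle\pi'_1,\dots,\langle N\rangle\pi'_l\qquad(k,l\ge0). \]
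Here the $C_i$ are pairwise disjoint subsets of $D$, and the conjunction of all the arguments is propositionally unsatisfiable.

As $\Lambda$ is finite, it suffices to prove positive interpolation. We split conflicts as in the proof of Craig interpolation in~\cite{PS}, keeping track of polarities. Passing to disjunctive normal forms, we have to separate two jointly unsatisfiable sets $\Gamma_1,\Gamma_2$ of such formulas, where the shared variables occur only positively in $\Gamma_1$ and only negatively in $\Gamma_2$. Add $\langle N\rangle\top$ to $\Gamma_2$, and take a conflict.

Suppose that $\langle D\rangle\pi$ comes from $\Gamma_2$. Let $C$ be the union of the $C_i$ contributed by $\Gamma_1$. By propositional Lyndon interpolation, some positive formula $\rho$ in the shared variables follows from the arguments contributed by $\Gamma_1$ and contradicts those contributed by $\Gamma_2$. Disjoint coalitions can combine their moves, and $\langle N\rangle\pi'$ says that every outcome satisfies $\pi'$. Hence $\Gamma_1$ implies $[C]\rho$. This formula forms a conflict with $\Gamma_2$, so it is a positive interpolant.

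If $\langle D\rangle\pi$ comes from $\Gamma_1$, the symmetric argument gives a consequence $[C]\rho$ of $\Gamma_2$ that contradicts $\Gamma_1$ and contains only shared variables, all occurring negatively. Its negation is a positive interpolant.\qed

\paragraph*{Details for Example~\ref{ex:mu}(4).}
We prove uniform positive interpolation. Let $\alpha$ be positive in $\vec a$, with further variables $\vec u$. Uniform interpolants distribute over disjunction. So we may assume that $\alpha$ is a conjunction of strict or non-strict inequalities
\[ \sum_{b,c}f_k(b,c)\,\mu(b,c)\ge r_k\quad\text{or}\quad\sum_{b,c}f_k(b,c)\,\mu(b,c)>r_k\qquad(1\le k\le m) \]
on a distribution $\mu$ on $2^{\vec a}\times2^{\vec u}$, where each $f_k$ is rational and monotone in $b$. Let $K$ be the set of marginals on $2^{\vec a}$ of the solutions. Two distributions with the same marginal on $2^{\vec a}$ can be glued by making them conditionally independent. Hence any formula defining $K$ is a uniform interpolant of $\alpha$, and it remains to find a positive one.

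For $y\in\mathbb R^m_{\ge0}$, put $h_y(b)=\max_c\sum_ky_kf_k(b,c)$. As $\mu$ ranges over the distributions with a given marginal $\nu$, the vectors of left-hand sides form a polytope, on which the linear form $y$ has maximum $\sum_bh_y(b)\nu(b)$. By Motzkin's transposition theorem~\cite{Schrijver}, $\nu\in K$ iff for all $y\ge0$,
\[ \sum_bh_y(b)\,\nu(b)\ \ge\ \sum_ky_kr_k, \]
with strict inequality whenever $y_k>0$ for some strict constraint $k$.

The orthant $\mathbb R^m_{\ge0}$ is a finite union of rational polyhedral cones on each of which $y\mapsto h_y$ is linear. It therefore suffices to impose these inequalities for finitely many rational generators $y$ of the cones. This also covers strictness, since a non-negative combination of generators has $y_k>0$ only if some generator that it uses does. Each $h_y$ is monotone in $b$. So it is a constant plus a non-negative rational combination of indicator functions of upward closed subsets of $2^{\vec a}$. These subsets are defined by positive propositional formulas, and thus $K$ is defined by a positive one-step formula.\qed

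\paragraph*{Proof of Proposition~\ref{prop:lax}.}
Let $L$ be a quasi-functorial diagonal-preserving lax extension of $F$. Like every lax extension, it satisfies
\begin{equation}\label{eq:lax}
 L(f;R;g^\circ)=Ff;LR;(Fg)^\circ
\end{equation}
for maps $f,g$. Here $\supseteq$ is lax preservation of composition, and $\subseteq$ follows by composing with $(Ff)^\circ$ and $Fg$, since $f^\circ;f$ and $g^\circ;g$ are contained in diagonals. If $R$ is full, then $R=\pi_1^\circ;\pi_2$ with $F\pi_1$ and $F\pi_2$ surjective, so quasi-functoriality gives
\begin{equation}\label{eq:barr}
 LR=(F\pi_1)^\circ;F\pi_2.
\end{equation}
The pullback of surjections $f,g$ is the full relation $f;g^\circ$. Comparing~\eqref{eq:lax} and~\eqref{eq:barr} for this relation proves the first claim.

Now let $F=\Mon_3$ and $\Lambda=\{\Box,\Diamond\}$. The couplings in Example~\ref{ex:couplings} exist over all full relations, finite or not. If $f,g$ are surjective and $Ff(t)=Fg(s)$, then $t\lift{(f;g^\circ)}s$, so $\Mon_3$ preserves surjective weak pullbacks.

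Suppose that $\Mon_3$ has an extension $L$ as above. By~\eqref{eq:barr}, $L$ agrees with $L_\Lambda$ on full relations. Every $R\subseteq X\times Y$ can be written as $\iota;R^+;\iota^\circ$, where $\iota$ denotes inclusions and $R^+\subseteq(X+1)\times(Y+1)$ is the full relation obtained by relating each new point to everything on the other side. Since $L_\Lambda$ is a lax extension, both $L$ and $L_\Lambda$ satisfy~\eqref{eq:lax}. Hence $L=L_\Lambda$.

It remains to show that $L_\Lambda$ is not quasi-functorial. Let $X=\{0,1,2,3\}$ and $Y=\{1,2,3\}$, and put
\[ R=\{(1,1),(2,2),(3,1),(3,2),(3,3)\}\subseteq X\times Y. \]
Let $S\colon Y\to\{a,b\}$ send $1,2$ to $a$ and $3$ to $b$. Consider the elements
\[ t=\Up\{\{0,1\},\{0,2\},\{3\}\}\in\Mon_3X,\qquad u=\Up\{\{a\},\{b\}\}\in\Mon_3\{a,b\}. \]
Checking the description of $L_\Lambda$ in Example~\ref{ex:couplings}(2) on generators gives
\[ t\lift R\Up\{\{1\},\{2\}\},\qquad\Up\{\{1,2\},\{3\}\}\lift Su,\qquad t\lift{(R;S)}u. \]
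Quasi-functoriality would provide $s\in\Mon_3Y$ with $t\lift Rs$ and $s\lift Su$. But then $s$ contains the pairwise disjoint sets $R[\{0,1\}]=\{1\}$, $R[\{0,2\}]=\{2\}$ and $S^{-1}[\{b\}]=\{3\}$, a contradiction.\qed

\end{document}
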